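\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\vol}{vol}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\e}{\varepsilon}
\newcommand{\db}{\bar\partial}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Abundance for spaces of leaves]
{Abundance for spaces of leaves in numerical dimension zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove abundance in numerical dimension zero for the space of leaves of a
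foliation with pseudoeffective conormal sheaf on a projective manifold.
The codimension and the singularities are arbitrary; in codimension one this is
a theorem of Touzet. We also show that, in every codimension at least two,
there are regular foliations whose normal bundle is semistable and has
numerically trivial determinant of infinite order.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec1}

Let $\cF$ be a holomorphic foliation, possibly singular, on a projective
manifold $X$, with conormal sheaf $N^*_\cF\subset\Omega^1_X$. The line bundle
$\det N^*_\cF$ plays the role of the canonical bundle of the space of leaves.
We study the following form of the abundance problem for this space.

\begin{ques}[Abundance for spaces of leaves]\label{ques}
Suppose that $\det N^*_\cF$ is pseudoeffective of numerical dimension zero.
Is $\kappa(\det N^*_\cF)=0$? In particular, if $\cF$ is regular and
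$c_1(N_\cF)=0$, is $\det N_\cF$ a torsion line bundle?
\end{ques}

For the foliation by points, $\det N^*_\cF=K_X$, and the answer is affirmative
by a theorem of Nakayama \cite{nak}; see also \cite{cp,ckp,kaw}. In general the
space of leaves is not a variety, so even the log abundance theorem \cite{oai}
does not apply. Touzet \cite{tou} gave an affirmative answer in codimension
one. Druel recently considered regular foliations from this point of view; see
\cite[Theorem 7.7]{dru} for codimension one, and compare
\cite[Question 7.8]{dru}. The restriction on the numerical dimension $\nu$ is
needed: the tautological foliations on an irreducible compact quotient of the
bidisc have $\nu(N^*_\cF)=1$ and $\kappa(N^*_\cF)=-\infty$.

Our main result extends Touzet's theorem to every codimension.

\begin{thm}\label{thm-main}
Let $\cF$ be a foliation on a projective manifold. If the sheaf $N^*_\cF$ is
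pseudoeffective and $\nu(\det N^*_\cF)=0$, then $\kappa(\det N^*_\cF)=0$.
\end{thm}

Here pseudoeffective means weakly positive in the sense of Viehweg
(Definition \ref{def-psef}). The sheaf $N^*_\cF$ need not be locally free, and
its determinant need not be nef.

The proof has two parts. By the numerical hypothesis, there is
$\tau\in\Pic^0(X)$ with $\kappa(\det N^*_\cF\otimes\tau)=0$, and we must show
that $\tau$ is torsion. The first part shows that a twist of infinite order
produces holomorphic one-forms vanishing on $\cF$. It holds in any numerical
dimension.

\begin{thm}[Theorem \ref{thm-twist}]\label{thm-A}
Let $\cF$ be a foliation of codimension $q$ on a compact K\"ahler manifold $X$.
Suppose that $\kappa(\det N^*_\cF\otimes\tau)\ge0$ for some
$\tau\in\Pic^0(X)$. Then either $\kappa(\det N^*_\cF)\geq 0$, or $\cF$ is
tangent to the fibres of a holomorphic map $a$ from $X$ to a complex torus with
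$0<\dim a(X)<q$.
\end{thm}

Thus Question \ref{ques} has an affirmative answer whenever $\cF$ has a Zariski
dense leaf. The proof combines a cyclic cover with the structure of cohomology
jump loci, a method that we take from \cite{cp,ckp,kaw,tou}.

The second part, in Section \ref{sec4}, is the main step. Let $\omega$ be one
of these one-forms. We use pseudoeffectivity to construct almost flat metrics
on $N^*_\cF$. Skoda's division theorem then gives local retractions of
$N^*_\cF$ onto $\cO\cdot\omega$ with controlled poles. It follows that, on the
cyclic cover, the twisted $q$-form defining $\cF$ is globally divisible by
$\omega$. This is impossible when $\tau$ has infinite order.

When $c_1(N_\cF)=0$, the first part already settles two further cases.

\begin{thm}[Theorem \ref{thm-c1}]\label{thm-B}
Let $\cF$ be a foliation on a compact K\"ahler manifold with $c_1(N_\cF)=0$.
If $N^*_\cF$ is polystable, or if $\cF$ is regular and transversely K\"ahler,
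then $\det N_\cF$ is torsion.
\end{thm}

Finally, Question \ref{ques} has a negative answer if nothing is assumed about
the conormal sheaf itself. Semistability can replace neither pseudoeffectivity
in Theorem \ref{thm-main} nor polystability in Theorem \ref{thm-B}.

\begin{thm}[Section \ref{sec5}]\label{thm-C}
For all $r\ge1$ and $q\ge2$, there is a regular foliation $\cF$ of rank $r$ and
codimension $q$ on a projective manifold such that $N_\cF$ is semistable for
every polarization, $c_1(N_\cF)=0$, and $\det N_\cF$ is not torsion.
\end{thm}

We work over $\mathbb C$. Manifolds are connected, Chern classes are real, and
stability means slope stability. We normalize $dd^c$ by
$dd^c\log|f|^2=[\operatorname{div}f]$. A numerically trivial line bundle on a
compact K\"ahler manifold always carries a flat Hermitian metric. Holomorphic
forms with values in such a bundle are closed, and the $\partial\db$-lemma
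holds with these coefficients.

\section{Preliminaries}\label{sec2}

We collect the algebraic and analytic results needed later.

\subsection{Pseudoeffective sheaves and numerical dimension zero}\label{ss-nu}
Let $X$ be a projective manifold. Fix a very ample line bundle $A$ with a
smooth metric whose curvature is a K\"ahler form $\theta$.

\begin{defn}\label{def-psef}
A reflexive sheaf $\cE$ on $X$ is \emph{pseudoeffective} if, for every integer
$a>0$, there is an integer $b>0$ such that $\Sym^{[ab]}\cE\otimes A^b$ is
generically generated by global sections. Here
$\Sym^{[m]}\cE=(\Sym^m\cE)^{**}$.
\end{defn}

For line bundles this is the usual notion, and nef vector bundles are
pseudoeffective.

Let $L$ be a pseudoeffective line bundle. For a prime divisor $\Gamma$, put
\begin{equation}\label{eq-mult}
d_\Gamma=\lim_{c\downarrow0}\ \inf\{\operatorname{mult}_\Gamma T :
T\in c_1(L),\ T\ge-c\theta\},
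\end{equation}
where $T$ is a closed $(1,1)$-current and $\operatorname{mult}_\Gamma$ is the
generic Lelong number. The divisor $D=\sum d_\Gamma\Gamma$ is the negative part
of the divisorial Zariski decomposition of $L$. It has finitely many
components, and their classes are linearly independent \cite{bou,nak}. The
condition $\nu(L)=0$ means that $L\equiv D$; it is equivalent to Nakayama's
condition $\kappa_\sigma(L)=0$ \cite[V.1.12]{nak}.

Suppose that $\nu(L)=0$. By linear independence, $D$ is a
$\mathbb Q$-divisor. Since $\Pic^0(X)$ is divisible, there are an integer $l>0$
and $\tau\in\Pic^0(X)$ with
\begin{equation}\label{eq-tau}
(L\otimes\tau)^l\simeq\cO_X(lD).
\end{equation}
An effective $\mathbb Q$-divisor numerically equivalent to $L$ is at least $D$
by \eqref{eq-mult}, hence equals $D$. Therefore $\kappa(L)=0$ if and only if
$\tau$ is torsion.

\subsection{Cohomology jump loci}
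The following theorem is due to Green--Lazarsfeld and Simpson for projective
manifolds, and to Wang in the K\"ahler case.

\begin{thm}[\cite{gl2,sim,wan}]\label{thm-jump}
Let $Y$ be a compact K\"ahler manifold. For all $p$ and $k$, the set
$\{\xi\in\Pic^0(Y): h^0(Y,\Omega^p_Y\otimes\xi)\ge k\}$ is a finite union of
translates of complex subtori by torsion points.
\end{thm}

Let $X$ be a compact K\"ahler manifold and $\tau\in\Pic^0(X)$. Let $T_\tau$ be
the smallest complex subtorus of $\Pic^0(X)$ containing a positive power of
$\tau$, and put
\[
W_\tau=\{\omega\in H^0(X,\Omega^1_X):
[\bar\omega]\in H^1(X,\cO_X)\text{ is tangent to }T_\tau\}.
\]
Then $W_\tau=0$ if and only if $\tau$ is torsion. The torus dual to $T_\tau$ is
a quotient of $\Alb(X)$. We write $a_\tau$ for the induced map from $X$ to this
torus. The space $W_\tau$ consists of the one-forms pulled back by $a_\tau$.

\begin{lem}\label{lem-kill}
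Let $\pi\colon Y\to X$ be a holomorphic map of compact K\"ahler manifolds. Then
$\pi^*\omega\wedge\eta=0$ for all $\omega\in W_\tau$, all $p\geq0$ and all
$\eta\in H^0(Y,\Omega^p_Y\otimes\pi^*\tau)$.
\end{lem}

\begin{proof}
We may assume that $p<n=\dim Y$. Put $k=h^0(Y,\Omega^p_Y\otimes\pi^*\tau)$.
Under a homomorphism of complex tori, the inverse image of a torsion translate
of a subtorus is a finite union of such translates. By Theorem \ref{thm-jump},
the set
\[
\{\xi\in\Pic^0(X):h^0(Y,\Omega^p_Y\otimes\pi^*\xi)\ge k\}
\]
is therefore such a union. It contains $\tau$, so it contains
$\tau\otimes T_\tau$. By semicontinuity, $h^0$ is constant on a neighbourhood
of $\tau$ in $\tau\otimes T_\tau$. By Grauert's theorem, $\eta$ extends to a
holomorphic family of sections near $\tau$. Hence the first-order obstruction
$[\pi^*\bar\omega]\cup\eta\in H^1(Y,\Omega^p_Y\otimes\pi^*\tau)$ vanishes (see
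\cite{gl1}).

Thus $\pi^*\bar\omega\wedge\eta$ is $\db$-exact, while
$\pi^*\omega\wedge\bar\eta$ is closed. For a K\"ahler form $\theta_Y$, Stokes'
theorem gives
\[
\int_Y(\pi^*\omega\wedge\eta)\wedge\overline{(\pi^*\omega\wedge\eta)}
\wedge\theta_Y^{n-p-1}=0 .
\]
Up to a nonzero constant, this is the squared $L^2$ norm of
$\pi^*\omega\wedge\eta$.
\end{proof}

\subsection{The Koszul complex of a one-form}
The next lemma is a special case of a degeneration theorem of Green and
Lazarsfeld \cite{gl1}. We recall the argument.

\begin{lem}\label{lem-koszul}
Let $Y$ be a compact K\"ahler manifold, $\tau\in\Pic^0(Y)$ and
$\omega\in H^0(Y,\Omega^1_Y)$. Put $\delta=\db+\omega\wedge\cdot\,$. Suppose
that $\eta\in H^0(Y,\Omega^q_Y\otimes\tau)$ equals $\delta\beta$ for a smooth
$\tau$-valued $(q-1)$-form $\beta$. Then $\eta=\omega\wedge\eta'$ for some
$\eta'\in H^0(Y,\Omega^{q-1}_Y\otimes\tau)$.
\end{lem}

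\begin{proof}
Write $\beta=\beta_0+\dots+\beta_k$ with $\beta_j$ of type $(q-1-j,j)$, and
choose $\beta$ with $k$ minimal. We have $\db\beta_k=0$ and
$\eta=\omega\wedge\beta_0$, so it suffices to show that $k=0$.

Suppose that $k\ge1$. After subtracting a $\delta$-exact form, we may assume
that $\beta_k$ is harmonic. Put $\beta'_k=\beta_k$. For $j=k-1,\dots,0$, we
choose a $\partial$-exact form $\beta'_j$ of type $(q-1-j,j)$ with
\[
\db\beta'_j=-\omega\wedge\beta'_{j+1}.
\]
This is possible by the $\partial\db$-lemma. Indeed, the right-hand side is
$\partial$-closed and $\db$-exact for $j=k-1$, and it is $\partial$-exact and
$\db$-closed for smaller $j$. The form $\omega\wedge\beta'_0$ is
$\partial$-exact and holomorphic, hence zero. So $\beta'=\sum\beta'_j$
satisfies $\delta\beta'=0$, and $\beta-\beta'$ contradicts the minimality
of $k$.
\end{proof}

\subsection{Analytic results}
We use the following four theorems.

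\begin{enumerate}
\item[(A1)] (Uniform integrability, \cite[Proposition 2.1]{tia}.) For a compact
K\"ahler manifold $(Y,\theta_Y)$, there are $\alpha,C>0$ such that
$\int_Ye^{-\alpha(\psi-\sup\psi)}dV\le C$ for every $\theta_Y$-psh function
$\psi$.

\item[(A2)] (\cite[Theorem 1.2]{ber}.) Let $p\colon P\to U$ be a proper
holomorphic submersion with $P$ K\"ahler, and let $H$ be a line bundle on $P$
with a smooth semipositive metric. Then the $L^2$ metric on
$p_*(K_{P/U}\otimes H)$ is Nakano semipositive.

\item[(A3)] (\cite{ds}.) If a Hermitian bundle $G$ is Griffiths semipositive,
then $G\otimes\det G$ is Nakano semipositive. If $G$ has rank $q$, applying
this to $\Lambda^{q-1}G$ shows that $G^*\otimes(\det G)^q$ is Nakano
semipositive.

\item[(A4)] (Skoda's division theorem, \cite{sko}, \cite[Chapter 11]{dem}.) Let
$U\subset\mathbb C^n$ be a Stein open set, $G$ a Nakano semipositive bundle on
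$U$, and $p\colon G\to\cO_U$ a surjection. Let $g$ be the squared norm of $1$
in the quotient metric. If $\chi$ is psh and
$\int_Ug^{n+2}e^{-\chi}dV<\infty$, then there is $\varphi\in H^0(U,G)$ with
\[
p(\varphi)=1,\qquad \int_U|\varphi|^2g^{n+1}e^{-\chi}dV<\infty .
\]
\end{enumerate}

\section{Non-vanishing up to flat twists}\label{sec3}

This section contains the proofs of Theorems \ref{thm-A} and \ref{thm-B}. We
work with arbitrary saturated subsheaves of $\Omega^1_X$, because we shall also
apply the result to direct summands of $N^*_\cF$.

\begin{thm}\label{thm-twist}
Let $X$ be a compact K\"ahler manifold and $\cE\subset\Omega^1_X$ a saturated
subsheaf of rank $q\ge0$. Put $L=\det\cE$, and suppose that
$\kappa(L\otimes\tau)\ge0$ for some $\tau\in\Pic^0(X)$. Then
\[
W_\tau\subset H^0(X,\cE).
\]
If moreover $\kappa(L)=-\infty$, then $0<\dim a_\tau(X)<q$.
\end{thm}

\begin{proof}
Choose a nonzero section $s$ of $(L\otimes\tau)^l$ for some $l>0$. Resolving a
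component of the associated cyclic cover, we obtain a generically finite
surjection $\pi\colon Y\to X$ from a compact K\"ahler manifold and a section
$t$ of $\pi^*(L\otimes\tau)$ with $t^l=\pi^*s$. The maps
$\pi^*L\to\pi^*\Omega^q_X\to\Omega^q_Y$ send $t$ to a nonzero form
\begin{equation}\label{eq-eta}
\eta\in H^0(Y,\Omega^q_Y\otimes\pi^*\tau).
\end{equation}
Let $\omega\in W_\tau$. By Lemma \ref{lem-kill}, $\pi^*\omega\wedge\eta=0$. At
a general point, $\eta$ is the wedge product of a basis of $\pi^*\cE$. Hence
$\omega$ lies in $\cE$ generically, and everywhere since $\cE$ is saturated.

Suppose that $\kappa(L)=-\infty$. Then $\tau$ is not torsion, so $W_\tau\ne0$.
The subsheaf of $\cE$ generated by $W_\tau$ has rank $\dim a_\tau(X)$. If this
rank were $q$, a wedge product of elements of $W_\tau$ would be a nonzero
section of $L$.
\end{proof}

\begin{thm}\label{thm-c1}
Let $\cF$ be a foliation on a compact K\"ahler manifold $(X,\theta)$ with
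$c_1(N_\cF)=0$. Then $\det N_\cF$ is torsion in each of the following cases.
\begin{enumerate}
\item The sheaf $N^*_\cF$ is polystable with respect to $\theta$.
\item The foliation $\cF$ is regular and transversely K\"ahler.
\end{enumerate}
\end{thm}

\begin{proof}
Put $L=\det N^*_\cF$, and choose $\tau\in\Pic^0(X)$ with $L\otimes\tau$
torsion. We show that $W_\tau=0$.

(1) A stable reflexive sheaf of degree zero with a nonzero section is
isomorphic to $\cO_X$. Hence $N^*_\cF=\cO_X^{\oplus k}\oplus\cE$ with
$H^0(X,\cE)=0$. The sheaf $\cE$ is saturated in $\Omega^1_X$ and has
determinant $L$. Theorem \ref{thm-twist} gives $W_\tau=0$.

(2) Let $\sigma\in H^0(X,\Omega^q_X\otimes L^{-1})$ define $\cF$. It is closed,
so $i^{q^2}\sigma\wedge\bar\sigma$ is a basic transverse volume form with zero
Ricci form. Thus the basic first Chern class vanishes. This volume form is not
exact, since its product with $\theta^{\dim X-q}$ has positive integral. So the
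top basic cohomology is nonzero, that is, $\cF$ is homologically orientable.
Under these two conditions, the transverse Calabi--Yau theorem of
El Kacimi-Alaoui \cite[\S3.5]{elk} provides a Ricci-flat transverse K\"ahler
metric.

Suppose that $0\ne\omega\in W_\tau$. By Theorem \ref{thm-twist}, $\omega$ is a
section of $N^*_\cF$. It is closed, hence basic. On local transversals the
Bochner formula shows that $|\omega|^2$ is subharmonic, with Laplacian
$|\nabla\omega|^2$. By the maximum principle, $|\omega|$ is constant and
$\omega$ is parallel. Its orthogonal complement is then a holomorphic subbundle
of $N^*_\cF$ with determinant $L$ which does not contain $\omega$. This
contradicts Theorem \ref{thm-twist}.
\end{proof}

\section{Abundance for pseudoeffective conormal sheaves}\label{sec4}

We now prove Theorem \ref{thm-main}. Integrability plays no role. Throughout
this section, $X$ is a projective manifold of dimension $n$, and
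$\cE\subset\Omega^1_X$ is a saturated pseudoeffective subsheaf of rank $q\geq1$
such that $L=\det\cE$ has $\nu(L)=0$. We keep the notation $A,\theta,D,\tau,l$
of \S\ref{ss-nu}.

Let $s$ be the section of $(L\otimes\tau)^l$ with divisor $lD$. The condition
$|s|=1$ defines a singular metric $h_0$ on $L$ with curvature $[D]$. Let $X_0$
be the set of points outside $\operatorname{Supp}D$ at which $\cE$ is a
subbundle of $\Omega^1_X$. For $x\in X_0$, let $\rho(x)>0$ be the
$\theta$-norm in $\Omega^q_X$ of an $h_0$-unit vector of $L_x$. Then $\rho^l$
is the norm of a holomorphic section of $(\Omega^q_X\otimes\tau)^{\otimes l}$,
namely the image of $s$. Hence $\log\rho$ is quasi-psh on $X$.

\subsection{Negligible functions}
The objects below depend on a parameter $\e\in\{1,\frac12,\frac13,\dots\}$,
which we often omit. The symbol $c_\e$ denotes positive numbers tending to zero
with $\e$.

\begin{defn}
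A family of nonnegative functions $f_\e$, defined almost everywhere on $X$, is
\emph{negligible} if $f_\e\le e^{-\psi_\e}$ for some $c_\e\theta$-psh functions
$\psi_\e\not\equiv-\infty$ on $X$. We write $f\lesssim g$ if $f\le Mg$ with $M$
negligible, and $f\approx g$ if $f\lesssim g$ and $g\lesssim f$.
\end{defn}

The functions $\psi_\e$ are not normalized, so constants depending on $\e$ are
negligible. Since quasi-psh functions are bounded above, sums, products and
fixed positive powers of negligible families are negligible.

\begin{lem}\label{lem-negl}
\begin{enumerate}
\item Let $u_\e$ be a smooth function on a nonempty Zariski open set $X_\e$,
with $dd^cu_\e\ge-c_\e\theta$. If $e^{u_\e}\lesssim1$, then
$e^{u_\e}\approx1$.
\item If $h_0e^{-u_\e}$ is a singular metric on $L$ with curvature at least
$-c_\e\theta$ on $X$, then $e^{u_\e}\approx1$.
\end{enumerate}
\end{lem}

\begin{proof}
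(1) Write $e^u\le e^{-\psi}$ as in the definition. The function $u+\psi$ is
bounded above, so it extends to a $c'_\e\theta$-psh function on $X$, with
$c'_\e\to0$. Hence $e^{-u}=e^{\psi}e^{-(u+\psi)}$ is negligible.

(2) The curvature is $[D]+dd^cu$. By \eqref{eq-mult} and Siu's decomposition,
there are positive numbers $b_\e\to0$ with
\[
[D]+dd^cu\ge(1-b_\e)[D]-c_\e\theta .
\]
Fix a quasi-psh function $\gamma$ such that $dd^c\gamma-[D]$ is smooth. Then
$\psi=u+b_\e\gamma$ is $(c_\e+Cb_\e)\theta$-psh, with $C$ independent of $\e$.
Both $e^{-u}=e^{-\psi}e^{b_\e\gamma}$ and $e^{u}=e^{\psi}e^{-b_\e\gamma}$ are
therefore negligible.
\end{proof}

\subsection{Almost flat metrics}

\begin{prop}\label{prop-metric}
Let $0\ne\omega\in H^0(X,\cE)$. There are nonempty Zariski open sets
$X_\e\subset X_0$ on which $\omega$ has no zero, and smooth Hermitian metrics
$h=h_\e$ on $\cE|_{X_\e}$, with the following properties.
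\begin{enumerate}
\item[(a)] The curvature of $h$ is at least
$-(q+1)\e\,\theta\otimes\mathrm{Id}$ in the sense of Griffiths.
\item[(b)] The function $\Delta=\det h/h_0$ satisfies $\Delta\approx1$.
\item[(c)] $|\omega|_h\approx1$.
\item[(d)] $|e|_\theta\lesssim|e|_h$, uniformly for $e$ in the fibres of
$\cE$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: construction of $h$.}
Choose integers $m,b>0$ with $b/m=\e$, and finitely many sections $s_j$ of
$\Sym^{[m]}\cE\otimes A^b$ which generate it on a nonempty Zariski open set
$X_\e\subset X_0\cap\{\omega\neq0\}$. We include among them
$\omega^m\otimes a$ for some $0\ne a\in H^0(X,A^b)$. For $x\in X_\e$ and
$\varphi\in\cE^*_x$, put
\[
F(\varphi)=\Big(\sum_j|s_j(\varphi)|^2\Big)^{1/2m},\qquad
K_x=\{\varphi\in\cE^*_x:F(\varphi)<1\}.
\]
Let $d\varphi$ be the Lebesgue measure on $\cE^*_x$ determined by $h_0$. Define
\[
V(x)=\int_{K_x}d\varphi,\qquad
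|e|_h^2=\int_{K_x}|\varphi(e)|^2\,d\varphi\quad(e\in\cE_x).
\]

Let $p\colon P\to X_\e$ be the bundle of lines in $\cE^*$. The function $F$
defines a smooth metric on $\cO_P(1)$ with curvature at least
$-\e\,p^*\theta$. We have
\[
p_*\big(K_{P/X_\e}\otimes\cO_P(q+j)\big)=\Sym^j\cE\otimes L .
\]
Integration in polar coordinates shows that the $L^2$ metrics for $j=0$ and
$j=1$ are constant multiples of $Vh_0$ and $h\otimes h_0$. Apply (A2) locally
on $X_\e$, after adding a local potential of $\e\theta$ to the weight of
$\cO_P(1)$. Since $h_0$ is flat on $X_\e$, we obtain (a). We also find that
$Vh_0$ has curvature at least $-q\e\theta$ on $X_\e$.

Near any point of $X$ where $\cE$ is locally free, the $s_j$ have bounded
coefficients, so $K_x$ contains a fixed ball in a local frame. The local
weights of $Vh_0$ are thus bounded above there. They extend as quasi-psh
functions to the locally free locus, and then across its complement, which has
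codimension at least two. The curvature bound is preserved. By Lemma
\ref{lem-negl} (2),
\begin{equation}\label{eq-V}
V\approx1 .
\end{equation}

\emph{Step 2: proof of {\rm(b)} and {\rm(c)}.}
Summing over an $h$-orthonormal basis gives
$\int_{K_x}|\varphi|^2_{h^*}d\varphi=q$. By Chebyshev's inequality, the
ellipsoid
\[
Q_x=\{\varphi:|\varphi|^2_{h^*}\le2q/V(x)\}
\]
contains at least half of the measure of $K_x$. Hence
\begin{equation}\label{eq-Q}
V/2\le\vol(K_x\cap Q_x)\le\vol(Q_x)=C_q\,\Delta V^{-q},
\end{equation}
where $C_q$ depends only on $q$. By \eqref{eq-V}, $\Delta^{-1}\lesssim1$. By
(a), Lemma \ref{lem-negl} (1) applies to $u=-\log\Delta$, and (b) follows.

On $K_x$ we have $|\varphi(\omega)|\,|a|^{1/m}\le F(\varphi)<1$. Thus
$|\omega|_h^2\le V|a|^{-2/m}\lesssim1$. On $X_\e$, wedge product with $\omega$
identifies $\det(\cE/\cO\omega)$ with $L$, and the determinant of the quotient
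metric becomes $\Delta|\omega|_h^{-2}h_0$. The bound in (a) passes to
quotients. So Lemma \ref{lem-negl} (1) applies to
$u=\log(|\omega|_h^2/\Delta)$, and (c) follows.

\emph{Step 3: an upper bound for $F$.}
Fix $x\in X_\e$ and put $S=\sup_{Q_x}F$. The function
$\log(F^2/|\cdot|^2_{h^*})$ is psh with respect to the Fubini--Study form of
$h^*$ on the space of lines in $\cE^*_x$. By (A1) for $\mathbb P^{q-1}$, there
are $\alpha,C>0$ depending only on $q$ such that the average of
$(F/S)^{-\alpha}$ over $Q_x$ is at most $C$. Since $F<1$ on $K_x$, we get
\[
S^{\alpha}\vol(K_x\cap Q_x)\le C\vol(Q_x).
\]
By \eqref{eq-V}, \eqref{eq-Q} and (b), we have $S\lesssim1$. Consequently
\begin{equation}\label{eq-F}
F(\varphi)\lesssim|\varphi|_{h^*}.
\end{equation}

\emph{Step 4: proof of {\rm(d)}.}
Choose an $h$-orthonormal basis $e_1,\dots,e_q$ of $\cE_x$ which is
$\theta$-orthogonal. Put $y_i=\log|e_i|_\theta$, ordered so that
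$y_1\ge\dots\ge y_q$. We must show that $e^{y_1}\lesssim1$. The $h_0$-norm of
$e_1\wedge\dots\wedge e_q$ is $\Delta^{-1/2}$, so
\begin{equation}\label{eq-sum}
e^{y_1+\dots+y_q}=\rho\,\Delta^{-1/2}.
\end{equation}

Using a unit vector of $A^b_x$, write
$s_j(x)=\sum_{|I|=m}c_{jI}\,e_1^{I_1}\cdots e_q^{I_q}$. Cauchy's estimates and
\eqref{eq-F} give $|c_{jI}|^{1/m}\lesssim1$. On the other hand, $s_j$ is a
global holomorphic section of $\Sym^m\Omega^1_X\otimes A^b$, hence is bounded
for $\theta$. This gives $|c_{jI}|\le C_\e e^{-I\cdot y}$. Thus, for some
negligible $M$,
\begin{equation}\label{eq-coef}
|c_{jI}|\le M^m e^{-(I\cdot y)^+},\qquad\text{where }v^+=\max(v,0).
\end{equation}

Let $N=\binom{m+q-1}{q-1}$ and $k=mN/q$. Choose $N$ of the $s_j$ which are
generically independent. Their determinant is a nonzero section $\sigma$ of
$L^k\otimes A^{bN}$. The metric $h_0|\sigma|_{h_0}^{-2/k}$ on $L$ has curvature
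at least $-q\e\theta$, so $|\sigma|_{h_0}^{1/k}\approx1$ by Lemma
\ref{lem-negl} (2). Moreover $|\sigma|_{h_0}=|\det(c_{jI})|\,\Delta^{-k/2}$.
Expanding this determinant and using \eqref{eq-coef} and (b), we obtain
\begin{equation}\label{eq-avg}
\frac1{mN}\sum_{|I|=m}(I\cdot y)^+\le-\psi
\end{equation}
for some $c_\e\theta$-psh function $\psi\le0$.

Put $w=(-y_1-\dots-y_q)^+$, and let $0<\lambda\le1/(2q)$. Suppose that
$y_1\ge0$ at $x$. Then $y_q\ge-(q-1)y_1-w$. Hence every multi-index with
$I_1\ge(1-\lambda)m$ satisfies
\[
\frac{I\cdot y}{m}\ge(1-q\lambda)y_1-\lambda w\ge\frac{y_1}2-\lambda w .
\]
There are $\binom{\lfloor\lambda m\rfloor+q-1}{q-1}\ge(\lambda/2)^{q-1}N$ such
multi-indices. So \eqref{eq-avg} yields
\begin{equation}\label{eq-y1}
y_1\le2\lambda w-2(2/\lambda)^{q-1}\psi .
\end{equation}
This inequality also holds when $y_1<0$. Choose $\lambda=\lambda_\e\to0$ so
slowly that $c_\e\lambda_\e^{1-q}\to0$. Then the exponential of the last term
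of \eqref{eq-y1} is negligible. By \eqref{eq-sum},
\[
e^{2\lambda w}\le1+(1+\Delta)\rho^{-2\lambda}.
\]
The right-hand side is negligible, because $\log\rho$ is a fixed quasi-psh
function and $\lambda_\e\to0$. This proves (d).
\end{proof}

\subsection{Division by a conormal one-form}
Take $\pi\colon Y\to X$, the section $t$ with $t^l=\pi^*s$, and the form $\eta$
as in \eqref{eq-eta}. We choose $Y$ projective and such that
$B=\pi^{-1}(X\setminus X_0)$ is a simple normal crossing divisor, possibly
empty. These choices do not depend on $\e$.

\begin{prop}\label{prop-div}
Let $0\ne\omega\in H^0(X,\cE)$. Then $\eta=\pi^*\omega\wedge\eta'$ for some
$\eta'\in H^0(Y,\Omega^{q-1}_Y\otimes\pi^*\tau)$.
\end{prop}

\begin{proof}
Let $h$ be as in Proposition \ref{prop-metric}. Choose $M=e^{-\psi}\ge1$, with
$\psi$ a $c_\e\theta$-psh function, such that
\begin{equation}\label{eq-M}
M^{-1}\le\Delta\le M,\qquad M^{-1}\le|\omega|_h^2\le M,\qquad
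|e|_\theta\le M|e|_h .
\end{equation}
We pull back functions, metrics and $\omega$ to $Y$ without changing notation.
Fix a finite cover of $Y$ by coordinate balls $U_i$, each relatively compact in
its chart, on which $B$ is defined by a product $f_i$ of distinct coordinates.

\emph{Step 1: local retractions.}
Let $\Sigma\subset Y$ be a hypersurface containing
$\pi^{-1}(X\setminus X_\e)$. On the Stein set $U_i\setminus\Sigma$, the section
$t$ and a flat unit frame of $\pi^*\tau$ give a frame of $\det\pi^*\cE$ of
squared norm $\Delta$. By Proposition \ref{prop-metric} (a) and (A3), the
metric $h^*\Delta^qe^{-C|z|^2}$ on $\pi^*\cE^*$ is Nakano semipositive for
large $C$. Evaluation at $\omega$ is a surjection $\pi^*\cE^*\to\cO$, and the
squared quotient norm of $1$ is
\[
g=\Delta^q|\omega|_h^{-2}e^{-C|z|^2}.
\]
Put $K=3q+(q+1)(n+1)$. For large $C'$, the function
\[
\chi=K\psi+C'|z|^2+\Big(1-\frac1{2q}\Big)\log|f_i|^2
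\]
is psh. Up to a constant, $g^{n+2}e^{-\chi}$ is bounded by
\[
M^{K+(q+1)(n+2)}\,|f_i|^{-2+1/q}.
\]
The second factor lies in $L^p(U_i)$ for some $p>1$. By (A1) on $Y$, any fixed
power of $M$ is integrable once $\e$ is small. By H\"older's inequality, we can
therefore fix $\e$ so that $g^{n+2}e^{-\chi}$ is integrable on every $U_i$.

Now (A4) gives holomorphic sections $\varphi_i$ of $\pi^*\cE^*$ on
$U_i\setminus\Sigma$. By \eqref{eq-M} and the choice of $K$, they satisfy
\begin{equation}\label{eq-L2}
\varphi_i(\omega)=1,\qquad
\int_{U_i}M^{2q}|\varphi_i|^2_{h^*}\,|f_i|^{-2+1/q}\,dV<\infty .
\end{equation}
By \eqref{eq-sum} and \eqref{eq-M}, we have $e^{y_q}\ge\rho M^{-q}$. Hence
$|\varphi_i|_\theta\le\rho^{-1}M^q|\varphi_i|_{h^*}$. Thus $\varphi_i$ is
locally $L^2$ on $U_i\setminus B$, and it extends holomorphically to this set.

\emph{Step 2: the contractions have no poles.}
View $t$ as a section of $\Lambda^q\pi^*\cE\otimes\pi^*\tau$ on
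$Y\setminus B$, and let $\iota_i$ denote contraction with $\varphi_i$. For
$J=(i_1,\dots,i_k)$ with $1\le k\le q$, let $\eta_J$ be the image of
$\iota_{i_1}\cdots\iota_{i_k}t$ in $\Omega^{q-k}_Y\otimes\pi^*\tau$. It is
holomorphic on $U_J\setminus B$, where $U_J=U_{i_1}\cap\dots\cap U_{i_k}$. For
a smooth metric on $Y$, \eqref{eq-M} gives
\[
|\eta_J|\le C M^{q-k}\Delta^{1/2}\prod_{j=1}^k|\varphi_{i_j}|_{h^*}
\le C\prod_{j=1}^k\big(M^q|\varphi_{i_j}|_{h^*}\big).
\]
Consider a smooth point of $B\cap U_J$, where $B=\{z_1=0\}$. By \eqref{eq-L2}
and H\"older's inequality, $|\eta_J|^{2/k}|z_1|^{-2+1/q}$ is locally
integrable. Apply the sub-mean value inequality to the coefficients of
$\eta_J$, on polydiscs of radius $|z_1|/2$ in the first variable and of fixed
radius in the others. This gives $|\eta_J|^{2/k}\le C|z_1|^{-1/q}$, and so
\[
|\eta_J|\le C|z_1|^{-k/(2q)}\le C|z_1|^{-1/2}.
\]
Hence $\eta_J$ extends holomorphically across the smooth points of $B$, and
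then to all of $U_J$ by Hartogs' theorem.

\emph{Step 3: gluing.}
We use the standard homotopy for the Koszul complex. Let $(\zeta_i)$ be a
partition of unity subordinate to $(U_i)$. On $Y\setminus B$, consider the
following operators on $(0,\bullet)$-forms with values in
$\Lambda^\bullet\pi^*\cE\otimes\pi^*\tau$, with signs given by total degree:
\[
\delta=\db+\omega\wedge\cdot\,,\qquad \iota=\sum_i\zeta_i\iota_i,\qquad
R=\sum_i\db\zeta_i\wedge\iota_i .
\]
Since $\varphi_i(\omega)=1$, we have $\delta\iota+\iota\delta=1+R$. The
operator $R$ is nilpotent, and it commutes with $\delta$ because $\delta^2=0$.
As $\delta t=0$, it follows that
\[
t=\delta\big(\iota(1+R)^{-1}t\big).
\]
Let $\beta$ be the image of $\iota(1+R)^{-1}t$ as a $\pi^*\tau$-valued
$(q-1)$-form on $Y\setminus B$. It is a finite sum of terms
\[
\pm\,\zeta_{i_1}\,\db\zeta_{i_2}\wedge\dots\wedge\db\zeta_{i_k}\wedge\eta_J .
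\]
By Step 2, $\beta$ extends smoothly to $Y$. The identity
$\eta=\db\beta+\pi^*\omega\wedge\beta$ holds on $Y$ by continuity, and Lemma
\ref{lem-koszul} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Put $\cE=N^*_\cF$; we may assume that $q\ge1$. By \S\ref{ss-nu}, it suffices to
show that the bundle $\tau$ in \eqref{eq-tau} is torsion. If it is not, choose
$0\ne\omega\in W_\tau$. By Theorem \ref{thm-twist}, $\omega\in H^0(X,\cE)$.
Proposition \ref{prop-div} gives $\eta=\pi^*\omega\wedge\eta'$ with $\eta'$ a
holomorphic $\pi^*\tau$-valued form. Lemma \ref{lem-kill}, applied to $\eta'$,
shows that $\eta=0$. This is a contradiction.
\end{proof}

\section{Failure of abundance for semistable conormal bundles}\label{sec5}

The examples live on base changes of Schoen's fibre products \cite{sch}.

\begin{proof}[Proof of Theorem \ref{thm-C}]
We first treat $r=1$ and $q=2$. Let $R_1,R_2\to\mathbb P^1$ be rational
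elliptic surfaces, each with twelve irreducible nodal fibres, whose sets of
critical values are disjoint. Let $p\colon E\to\mathbb P^1$ be a double cover
by an elliptic curve, unramified over all these values. Put
\[
S_i=R_i\times_{\mathbb P^1}E,\qquad X=S_1\times_ES_2,
\]
with projections $f_i\colon S_i\to E$ and $f\colon X\to E$. These varieties are
smooth and projective, and $f$ has connected fibres. The bundle
$K_{R_i/\mathbb P^1}$ is the pull-back of $\cO(1)$, and $K_E$ is trivial. Hence
$K_{S_i}\simeq f_i^*H$, where $H=p^*\cO(1)$ has degree two.

Let $\tau\in\Pic^0(E)$ have infinite order. The bundle $H\otimes\tau$ is
globally generated. Choose sections $\sigma_1,\sigma_2$ of it without common
zeros, such that $\sigma_i$ does not vanish at the critical values of $f_i$.
Regard $\sigma_i$ as a two-form on $S_i$ with values in $f_i^*\tau$, and set
\[
\sigma=\mathrm{pr}_1^*\sigma_1+\mathrm{pr}_2^*\sigma_2
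\in H^0(X,\Omega^2_X\otimes f^*\tau).
\]

We claim that $\sigma$ has no zero. Below, $z$ is a local coordinate on $E$,
and $u_1,u_2$ are units. Where $f_1$ and $f_2$ are both submersions, $X$ has
coordinates $(z,w_1,w_2)$ in which
\[
\sigma=dz\wedge(u_1\sigma_1\,dw_1+u_2\sigma_2\,dw_2)\ne0 .
\]
At a point over a node of $f_1$, there are coordinates $(x,y,w_2)$ with $z=xy$,
in which
\[
\sigma=u_1\sigma_1\,dx\wedge dy+u_2\sigma_2\,d(xy)\wedge dw_2 .
\]
This is nonzero since $\sigma_1$ does not vanish there. The nodes of $f_2$ are
treated in the same way.

As $\dim X=3$, the kernel of $\sigma$ is a line subbundle of $T_X$. It defines
a regular foliation $\cF$ with $\det N_\cF\simeq f^*\tau$. This bundle is
numerically trivial, and it has infinite order because $f_*\cO_X=\cO_E$.

Let $\omega$ be the pull-back of a nonzero holomorphic one-form on $E$. Since
the $S_i$ are surfaces, $\omega\wedge\sigma=0$. So $\omega$ is a section of
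$N^*_\cF$. Its zero scheme $Z$ is the critical locus of $f$, which has
codimension two. We obtain an exact sequence
\begin{equation}\label{eq-ex}
0\longrightarrow\cO_X\longrightarrow N^*_\cF\longrightarrow
\mathcal I_Z\otimes f^*\tau^{-1}\longrightarrow0 .
\end{equation}
The outer terms are torsion-free of rank one, with zero first Chern class.
Hence $N^*_\cF$ and $N_\cF$ are semistable for every polarization.

For general $r$ and $q$, take abelian varieties $A_1$ and $A_2$ of dimensions
$r-1$ and $q-2$. On $X\times A_1\times A_2$, consider the foliation with
tangent bundle $T_\cF\oplus T_{A_1}$. Its conormal bundle is the direct sum of
the pull-back of $N^*_\cF$ and a trivial bundle. It is again filtered by
torsion-free sheaves of rank one with zero first Chern class, and its
determinant is the pull-back of $\tau^{-1}$.
\end{proof}

\begin{rem}
One sees directly that these conormal bundles are not pseudoeffective. By
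\eqref{eq-ex}, the bundle $\Sym^{ab}N^*_\cF\otimes A^b$ surjects onto
$\mathcal I_Z^{ab}\otimes f^*\tau^{-ab}\otimes A^b$. For large $a$ and every
$b>0$, this sheaf has no nonzero section, because the multiplicities of an
effective divisor numerically equivalent to $bA$ are at most $bA^3$.
\end{rem}

\end{document}
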